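\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\O{{\mathcal O}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\def\wt{\widetilde}

\begin{document}

\title{Nikulin surfaces and Wahl's conjecture for Prym curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R_g$ be the moduli space of Prym curves $(C,\eta)$ of genus $g$. We characterize the Prym curves arising from Nikulin surfaces. If $g\geq 19$ and $C$ is Brill--Noether general, then $(C,\eta)$ is in the closure of the Nikulin locus if and only if the invariant part of the Wahl map of the associated double cover is not surjective. In the same range we determine the exceptions to Wahl's original conjecture: a Brill--Noether general curve has non-surjective Wahl map if and only if it lies on a $K3$ surface or is a limit of Du Val curves. The proofs combine a classification of the surfaces having such a curve as a hyperplane section with an equivariant dimension count on the Hilbert scheme.
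\end{abstract}

\maketitle

\section{Introduction}

Which curves lie on a $K3$ surface? Since Lazarsfeld's work it has been known that Brill--Noether theory does not single them out. An obstruction was found by Wahl \cite{W1}, see also \cite{BM}: for such a curve $C$, the map
\[
\Phi_C:\wedge^2H^0(\omega_C)\longrightarrow H^0(\omega_C^{3}),\qquad s\wedge s'\longmapsto s\,ds'-s'\,ds,
\]
is not surjective. Following a suggestion of Voisin \cite{Vo}, Wahl conjectured the converse for Brill--Noether--Petri general curves \cite{W2}. Arbarello, Bruno and Sernesi proved it for $g\geq 12$, with the proviso that limits of $K3$ surfaces be allowed \cite{ABS}. The proviso is needed because of \emph{Du Val curves}, the normalizations of plane curves of degree $3g$ with multiplicities $(g^8,g-1)$ at nine general points \cite{ABFS,AB}.

For Prym curves the part of $K3$ surfaces is played by \emph{Nikulin surfaces}. These are $K3$ surfaces with eight disjoint smooth rational curves whose sum is linearly equivalent to $2M$ for some divisor $M$. A smooth curve $C$ of genus $g$ missing the eight curves gives a point $(C,\O_C(M))$ of $\R_g$. Restricting to primitive polarizations of standard type, as defined in \cite[\S 2]{KLV}, one gets a map
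\[
\chi^s_g:\mathcal P_g^{\mathbf N,s}\longrightarrow \R_g
\]
from an irreducible moduli space of dimension $g+11$. Farkas and Verra described it for $g\leq 7$ \cite{FV}. Knutsen, Lelli-Chiesa and Verra showed that it is birational onto its image for $g\geq 9$, and that the general curve in the image is Brill--Noether general \cite{KLV}. Thus a general Prym curve in the image determines its surface. In this paper we address the problem of recognizing the image. We denote its closure in $\R_g$ by $\mathrm{Nik}_g$.

Let $\wt C\to C$ be the \'etale double cover defined by $(C,\eta)\in\R_g$. The covering involution splits $\Phi_{\wt C}$ into two maps:
\begin{align*}
\Phi^+_{C,\eta}&:\wedge^2H^0(\omega_C)\oplus\wedge^2H^0(\omega_C\otimes\eta)\longrightarrow H^0(\omega_C^3),\\
\Phi^-_{C,\eta}&:H^0(\omega_C)\otimes H^0(\omega_C\otimes\eta)\longrightarrow H^0(\omega_C^3\otimes\eta).
\end{align*}
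We call $C$ \emph{Brill--Noether general} if it has no linear series with negative Brill--Noether number. No Petri condition is imposed.

\begin{thm}\label{thm:prym}
Let $(C,\eta)$ be a Prym curve of genus $g\geq 19$, with $C$ Brill--Noether general. Then $(C,\eta)\in\mathrm{Nik}_g$ if and only if $\Phi^+_{C,\eta}$ is not surjective.
\end{thm}

The Brill--Noether hypothesis cannot be dropped, cf.\ Remark \ref{rem:ex}. That $\Phi^+_{C,\eta}$ is not surjective on its second summand for Nikulin sections was noticed in \cite[\S 4]{Rib}. The substance of the theorem is the ``if'' part. Under one more assumption the involution can be forgotten altogether.

\begin{thm}\label{thm:cover}
In the situation of Theorem \ref{thm:prym}, assume that $C$ does not map onto an elliptic curve. Then $\Phi^-_{C,\eta}$ is surjective. Hence $(C,\eta)\in\mathrm{Nik}_g$ if and only if $\Phi_{\wt C}$ is not surjective. In particular, if $\wt C$ lies on any $K3$ surface, then $(C,\eta)\in\mathrm{Nik}_g$.
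\end{thm}

On the way we show that, for $g\geq19$, Du Val curves account for every failure of Wahl's conjecture in its original form.

\begin{thm}\label{thm:wahl}
Let $C$ be a Brill--Noether general curve of genus $g\geq 19$. Then $\Phi_C$ is not surjective if and only if $C$ lies on a smooth $K3$ surface or is in the closure in $\M_g$ of the locus of Du Val curves.
\end{thm}

Our starting point is the extension theorem of \cite{W2,ABS,CDS}. It turns a class in $(\Coker\Phi^+_{C,\eta})^\vee$ into a surface $\wt S\supset\wt C$ with an involution. This surface may have irrational singularities, and the difficulty is to remove them without losing the involution.

Surfaces with canonical hyperplane sections were studied by Epema \cite{Ep}. In \cite{ABS}, plane models of Petri general sections are reduced to five numerical types by means of the pencil of cubics through the eight points of highest multiplicity. We borrow this idea. By using two nets as well, we eliminate all types but the Du Val one, and we obtain a similar result for irrational surfaces (Theorem \ref{thm:class}). It follows that the quotient of $\wt S$ has only double points, so that $\wt S$ is a local complete intersection. The Lefschetz formula then bounds from below the dimension of its space of equivariant deformations, and the bound exceeds the number of parameters of the degenerate surfaces.

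The bound $g\geq 19$ is what our numerical arguments require. We do not know whether it is optimal, and the analogue of Theorem \ref{thm:prym} in lower genus is left open. We work over $\mathbb C$.

\vspace{0.3cm}
\noindent{\it Organization of the paper.} In \S\ref{sec:ext} we recall the extension theorem and make it equivariant. The classification is carried out in \S\ref{sec:ruled}, and the dimension estimates in \S\ref{sec:def}. The three theorems are proved in \S\ref{sec:proofs}.

\section{Wahl maps and extensions}\label{sec:ext}

\subsection{Some definitions and known results}
Let $D\subset\PP^{h-1}$ be a smooth canonical curve of genus $h$, with canonical ring $A_D$.

\begin{definition}
An \emph{extension} of $D$ is an integral surface $S\subset\PP^h$ having $D$ as a hyperplane section. It is \emph{nontrivial} if it is not a cone.
\end{definition}

We use the following standard facts, cf.\ \cite{Ep,ABS}. The homogeneous coordinate ring $R$ of $S$ is Gorenstein, and $R/tR=A_D$, where $t$ is the equation of the hyperplane. The surface $S$ is normal and smooth along $D$, with $\omega_S\simeq\O_S$ and $H^1(\O_S)=0$. On the minimal resolution $X$ one has $-K_X\sim J$, where $J$ is effective and its support is the union of the exceptional curves over the singularities that are not rational double points. If $J=0$, then $X$ is a $K3$ surface. Otherwise $X$ is birationally ruled. The Leray spectral sequence gives
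\begin{equation}\label{eq:pg}
\sum_{p\in S}p_g(S,p)=2-\chi(\O_X).
\end{equation}

The ring $R/t^2R$ defines a class in $(T^1_{A_D})_{-1}$. By \cite{W1}, this space is isomorphic to $(\Coker\Phi_D)^\vee$, naturally in $D$.

\begin{thm}[\cite{W2,ABS,CDS}]\label{thm:ext}
Assume that $h\geq 11$ and that $D$ has Clifford index at least $3$. Then every element of $(\Coker\Phi_D)^\vee$ is the class of an extension $(R,t)$. This extension is unique up to isomorphisms fixing $t$ and inducing the identity on $A_D$. It is a cone if and only if the class is zero.
\end{thm}

From now on, \emph{$C$ is a Brill--Noether general curve of genus $g\geq19$.} Its gonality is at least $11$, and hence so is the gonality of any double cover $\wt C$. Thus Theorem \ref{thm:ext} applies to both curves.

\subsection{Lifting the involution}
Let $(C,\eta)\in\R_g$. The covering involution $\iota$ acts on $A_{\wt C}$ by pull-back of forms. For $\epsilon=\pm$, an \emph{$\epsilon$-extension} of $\wt C$ is an extension $\wt S$, with ring $(\wt R,t)$, together with an involution of $\wt R$ that lifts $\iota$ and sends $t$ to $\epsilon t$. We still call this involution $\iota$. By adjunction it acts on $H^0(\omega_{\wt S})$ as $\epsilon$. It has finitely many fixed points on $\wt S$, since it has none on the ample curve $\wt C$.

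\begin{lemma}\label{lem:lift}
\begin{itemize}
\item[(i)] The map $\Phi^\epsilon_{C,\eta}$ is not surjective if and only if $\wt C$ has a nontrivial $\epsilon$-extension.
\item[(ii)] If $\wt S$ is a nontrivial $+$-extension of $\wt C$, then $S=\wt S/\iota$ is a nontrivial extension of $C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The class of a nontrivial $\epsilon$-extension is a nonzero $\epsilon$-eigenvector in $(\Coker\Phi_{\wt C})^\vee$. Conversely, let $(\wt R,t)$ be the extension defined by such an eigenvector. By uniqueness there is a graded automorphism $\varphi$ of $\wt R$ lifting $\iota$, with $\varphi(t)=\epsilon t$. Then $\varphi^2$ is unipotent on $\wt R_1$. The semisimple part of $\varphi$, in the algebraic group of graded automorphisms of $\wt R$, is the required involution.

(ii) We have $\wt R^\iota/t\wt R^\iota=A_{\wt C}^\iota=A_C$, so $S$ is an extension of $C$. Suppose that it is a cone. By purity $\wt S\to S$ is \'etale off the vertex, hence is there the pull-back of $\wt C\to C$. Then $\wt S$ is a cone too.
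\end{proof}

\section{Brill--Noether general curves on ruled surfaces}\label{sec:ruled}

\subsection{The basic inequalities}\label{ss:basic}
In this section $S$ is a normal projective surface containing $C$ in its smooth locus as an ample divisor, with
\[
C^2=N:=2g-2\geq 36.
\]
Let $X$ be its minimal resolution and $K=K_X$, so that $K\cdot C=0$. Since $K$ is nonnegative on the contracted curves,
\begin{equation}\label{eq:min}
C\cdot E\geq1\quad\text{for every effective $E$ with $K\cdot E<0$.}
\end{equation}

\begin{lemma}\label{lem:bn}
Let $D$ be a divisor on $X$ and put $\delta=C\cdot D$. Assume either that $h^0(D)\geq r+1$, or that $\chi(D)\geq r+1$ and $\delta>0$. Then
\begin{equation}\label{eq:bn}
N\leq4\delta-6\ \text{ if }r=1,\quad N\leq3\delta-8\ \text{ if }r=2,\quad 3N\leq8\delta-30\ \text{ if }r=3.
\end{equation}
In particular $\delta\geq 11$ in each of these cases.
\end{lemma}

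\begin{proof}
If $\delta>0$, then $h^2(D)=h^0(K-D)=0$, so the second assumption implies the first. The inequalities are trivial for $\delta\geq N$. If $\delta<N$, then $h^0(D-C)=0$, so $C$ has a $g^r_\delta$ and $g\geq(r+1)(g-\delta+r)$.
\end{proof}

\subsection{Rational surfaces}
Let $I_{1,n}$ be the lattice with orthogonal basis $L,E_1,\dots,E_n$, where $L^2=1$ and $E_i^2=-1$. Put $K=-3L+\sum E_i$ and $\chi(D)=1+D\cdot(D-K)/2$. A \emph{standard basis} is one obtained from the given basis by permutations of the $E_i$ and reflections in $L-E_1-E_2-E_3$.

\begin{proposition}\label{prop:lattice}
Let $C\in I_{1,n}$ be a class with $C^2=N=2g-2\geq36$ and $C\cdot K=0$. Assume that $C$ is positive on every member of every standard basis. Assume also that \eqref{eq:bn} holds, for $r=1,2$, whenever $\chi(D)\geq r+1$ and $C\cdot D>0$. Then $n=10$ and, in a suitable standard basis,
\begin{equation}\label{eq:duval}
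C=3gL-g(E_1+\dots+E_8)-(g-1)E_9-E_{10}.
\end{equation}
\end{proposition}

\begin{proof}
Since $K\cdot C=0$, we have $K^2<0$, that is, $n\geq10$. Write $C=dL-\sum m_iE_i$ in a standard basis with $d$ minimal and $m_1\geq\dots\geq m_n\geq1$. Then $d\geq m_1+m_2+m_3$. Set
\[
A=3L-\sum_{i\leq9}E_i,\quad a=m_9,\quad m=m_{10},\quad s=\sum_{i\geq10}m_i,\quad w=\sum_{i\geq10}m_i(a-m_i).
\]
Then $C=B+aA-\sum_{i\geq10}m_iE_i$, where $B$ is a sum of classes among
\[
L,\quad F=L-E_1,\quad Q=2L-E_1-E_2,\quad P_j=3L-E_1-\dots-E_{9-j}\quad(1\leq j\leq6).
\]
Their multiplicities in $B$ are $d-m_1-m_2-m_3$, $m_1-m_2$, $m_2-m_3$ and $m_{9-j}-m_{10-j}$, respectively. The intersection numbers are:
\[
\begin{array}{c|ccccc}
 &F&L&Q&P_j&A\\ \hline
F&0&1&1&2&2\\
L&1&1&2&3&3\\
Q&1&2&2&4&4\\
P_i&2&3&4&\min(i,j)&i
\end{array}
\]
From $C\cdot K=0$ we get $B\cdot A=C\cdot A=s$. Hence
\[
N=B^2+as+w=C\cdot B+w,\qquad w\geq s(a-m)\geq0.
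\]
Each summand of $B$ has $\chi\geq2$ and positive intersection with $C$. By \eqref{eq:bn}, this intersection exceeds $N/4$. So \emph{$B$ has at most three summands}, and $u:=F\cdot B\leq6$.

We apply \eqref{eq:bn} to $P_1$ and $F$, which have $\chi=2$, and to $P_1+A$ and $F+A-E_{10}$, which have $\chi=3$:
\begin{align}
&N\leq4(a+s)-6,\qquad a+s\geq11,\qquad 2a+u\geq11,\label{eq:1}\\
&N\leq3(a+2s)-8,\label{eq:2}\\
&N\leq3(2a+u+s-m)-8.\label{eq:3}
\end{align}
We now exclude $s\geq2$.

\emph{Case $2\leq s\leq4$.} As $N\geq2as-s^2$, inequality \eqref{eq:2} gives $(2s-3)a\leq s^2+6s-8$. So $a\leq8,6,6$ for $s=2,3,4$, respectively. This contradicts $a+s\geq11$.

\emph{Case $s\geq5$, $u\leq2$.} Here $a\geq5$ by \eqref{eq:1}, and the table shows that $B^2\geq3u-2$. Substituting $w\geq s(a-m)$ in \eqref{eq:3} gives
\[
(s-3)(a-3)+(s-3)(a-m)\leq1+3u-B^2\leq3.
\]
But the left hand side is at least $4$.

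\emph{Case $s\geq5$, $u\geq3$.} Here $a\geq3$. Put $e=B^2-s$. The first inequality in \eqref{eq:1} reads
\begin{equation}\label{eq:4}
(a-3)(s-4)+e+w\leq6.
\end{equation}
The table gives the following facts for $u\geq3$:
\begin{itemize}
\item $e\geq2$, unless $B=3L$, in which case $e=0$;
\item $e=2$ only for $B=P_j+P_1$, in which case $s\leq7$;
\item if $u\geq5$, then $e\geq6$, with equality only for $B=P_j+2P_1$, in which case $s\leq8$.
\end{itemize}
Note also that either $w\geq a-1$, or $w=0$ and $a$ divides $s$.

If $B=3L$, then $s=9$ and $a\geq4$. So \eqref{eq:4} forces $a=4$ and $w\leq1$, which is impossible as $4\nmid9$. Thus $e\geq2$.

If $a\geq4$, then $(a-3)(s-4)\geq3$ because $a+s\geq11$. So $w=0$, and $(a,s)$ is one of $(4,7),(4,8),(5,6),(6,5),(7,5)$. Divisibility leaves only $(4,8)$. Then $e=2$, contradicting $s\leq7$.

If $a=3$, then $u\geq5$ and $s\geq8$. So $e=6$, $w=0$ and $s=8$, which is impossible as $3\nmid8$.

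Therefore $s=1$. This means that $n=10$, $m_{10}=1$ and $B=P_1$. Then $N=2a$, so $a=g-1$.
\end{proof}

\begin{remark}\label{rem:rat}
If $X$ is rational, the proposition applies to $C\in\Pic X$. Indeed, $K^2<0$, so $X$ is a specialization of the blow-up of $\PP^2$ at very general points. On the latter every member of a standard basis is effective, as one sees by Cremona transformations. By semicontinuity the same holds on $X$. Now use \eqref{eq:min} and Lemma \ref{lem:bn}.
\end{remark}

\subsection{Irrational ruled surfaces}
Let $\pi:X\to T$ be a ruling over a curve of genus $q\geq1$, with fiber $F$, and put $n=C\cdot F$. Let $E_1,\dots,E_k$ be the total exceptional divisors over a relatively minimal model $X_0$. Set $\mu_i=C\cdot E_i$ and $\nu_i=n-\mu_i$. Applying \eqref{eq:min} to $E_i$ and $F-E_i$, we get $\mu_i,\nu_i\geq1$. If $C_0$ is the image of $C$ on $X_0$, then $2C_0+nK_{X_0}$ is orthogonal to $F$, hence has square zero. As $C_0\cdot K_{X_0}=-\sum\mu_i$, this says that
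\begin{equation}\label{eq:genus}
N=2n^2(q-1)+\sum\mu_i\nu_i.
\end{equation}
If $n=1$ and $S$ is an extension, then $S$ is a cone. Indeed, $k=0$, and the fibers map to lines through the image of a horizontal component of $J$. Neither this observation nor \eqref{eq:genus} uses the Brill--Noether hypothesis.

\begin{lemma}\label{lem:q2}
If $q\geq2$, then $n=1$.
\end{lemma}

\begin{proof}
The curve $T$ has a pencil of degree at most $(q+3)/2$, so $36\leq N\leq2n(q+3)-6$. With \eqref{eq:genus} this gives $(n-1)(q-1)\leq3$. If $n\geq2$, it follows that $n(q+3)\leq20$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ell}
Let $S$ be an extension of $C$ with $q=1$. Then $J$ contains a section $\Gamma$ of $\pi$, and
\[
\Gamma^2=(J-\Gamma)^2=-1,\qquad \Gamma\cdot(J-\Gamma)=0,\qquad n=g.
\]
\end{proposition}

\begin{proof}
We have $J\cdot F=2$. Suppose that $J=\Gamma+V$, with $\Gamma$ an irreducible bisection and $V$ vertical. By adjunction, $\Gamma$ is smooth elliptic and disjoint from $V$. It then contracts to a point with $p_g=1$. Configurations of vertical curves contract to rational singularities, so this contradicts \eqref{eq:pg}. Hence $J$ contains a section $\Gamma$, and $\Gamma\cdot(J-\Gamma)=0$ by adjunction.

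\emph{The lattice.} Call $Z_0,Z_1$ the effective divisors $\Gamma$ and $J-\Gamma$, ordered so that the numbers $k_j=-Z_j^2$ satisfy $k_0\geq k_1\geq1$. Then
\[
k=-K^2=k_0+k_1,\qquad Z_j\cdot F=1,\qquad Z_j\cdot C=Z_j\cdot(Z_j+K)=0.
\]
Any class $Z$ with $Z\cdot F=1$ satisfies $Z\cdot(Z+K)=-\sum x_i(x_i-1)$, where $x_i=Z\cdot E_i$. So $Z_j\cdot E_i\in\{0,1\}$. Replacing some $E_i$ by $F-E_i$, we may assume that $Z_0\cdot E_i=1$ and $Z_1\cdot E_i=0$ for all $i$. Then $Z_0+\sum E_i-Z_1\equiv k_1F$, whence
\begin{equation}\label{eq:sum}
\sum\mu_i=k_1n.
\end{equation}
Lemma \ref{lem:bn} applied to $2F$ gives $n\geq6$.

\emph{A pencil.} Order the indices so that $\nu_1\leq\nu_2\leq\cdots$, and put
\[
D=Z_1+F+\sum_{i<k_1}(F-E_i),\qquad x=\sum_{i<k_1}\nu_i.
\]
One computes $\chi(D)=\chi(D-Z_1)=1$. So $\pi_*\O(D)$ is a rank two bundle of degree at least $1$, with a line subbundle of degree at least $1$. If either degree exceeds $1$, then $h^0(D)\geq2$. Otherwise we twist by an element of $\Pic^0T$ to make the quotient trivial, and again $h^0(D)\geq2$. Therefore
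\begin{equation}\label{eq:jump}
N=\sum\mu_i\nu_i\leq4(n+x)-6.
\end{equation}

\emph{Exclusion of $k_0\geq3$.} In this case at least four terms in \eqref{eq:jump} have $i\geq k_1$, and each is at least $n-1$. So $\sum_{i<k_1}\nu_i(n-4-\nu_i)\leq-2$. Hence $k_1\geq2$ and $y:=\nu_{k_1-1}\geq n-3$. By \eqref{eq:sum} we have $\sum_{i\geq k_1}\mu_i=n+x$, so
\[
N\geq x(n-y)+y(n+x)=n(x+y).
\]
Now \eqref{eq:jump} gives $(n-4)x+n(y-4)+6\leq0$. As $x\geq y\geq n-3$, we get $2n^2-14n+18\leq0$, which is false for $n\geq6$.

\emph{The cases $k_0\leq2$.} If $k_1=1$, then $N\leq4n-6$ and $n\geq11$. For $k_0=1$ we have $N=2\mu_1\mu_2$ with $\mu_1+\mu_2=n$, so the $\mu_i$ are $(1,n-1)$ or $(2,n-2)$ up to order. For $k_0=2$ we have $N=n^2-\sum\mu_i^2\geq4n-6$, and equality forces $(1,1,n-2)$.

If $k_0=k_1=2$, then $2nx\leq N\leq4n+4x-6$. So $x\leq2$ and $n\geq9$. Each term $\mu_i\nu_i$ is either $n-1$ or at least $2n-4$. If $x=2$, then all $\mu_i\leq n-2$. By \eqref{eq:sum} at least two terms are then of the second kind, and $N\geq6n-10>4n+2$. So $x=1$, all terms equal $n-1$, and the $\mu_i$ are $(1,1,n-1,n-1)$.

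It remains to exclude $(2,n-2)$, $(1,1,n-2)$ and $(1,1,n-1,n-1)$. In these cases $N\geq4n-8$. Let $\sigma$ be the sum of $Z_0$ and the $k_0$ classes $E_i$ with smallest $\mu_i$. Then $\sigma^2=\sigma\cdot K=0$, $\sigma\cdot F=1$ and $\sigma\cdot C=2$. Thus $\chi(3\sigma+F)=4$, and Lemma \ref{lem:bn} gives
\[
3N\leq8(n+6)-30\leq2N+34,
\]
contradicting $N\geq36$. We are left with $k_0=k_1=1$ and $N=2(n-1)$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:class}
Let $S$ be a nontrivial extension of a Brill--Noether general curve $C$ of genus $g\geq19$. Then its minimal resolution $X$ is of one of the following types:
\begin{itemize}
\item[(a)] a $K3$ surface;
\item[(b)] a rational surface with $K^2=-1$, on which $C$ has class \eqref{eq:duval};
\item[(c)] a ruled surface over an elliptic curve, with $K^2=-2$ and $C\cdot F=g$.
\end{itemize}
All singularities of $S$ are hypersurface double points.
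\end{thm}

\begin{proof}
The list follows from Remark \ref{rem:rat}, Lemma \ref{lem:q2} and Proposition \ref{prop:ell}. For the singularities we use two known results. Let $Z$ denote the fundamental cycle on the minimal resolution.
\begin{itemize}
\item A Gorenstein singularity with $p_g=1$ has anticanonical cycle $Z$. It is a hypersurface double point if $Z^2=-1$ \cite{La}.
\item Consider a Gorenstein singularity with $p_a(Z)=1$. Its anticanonical cycle is the sum of its elliptic sequence, whose first term is $Z$. If $p_g$ equals the number of terms and $Z^2=-1$, the singularity is a hypersurface double point \cite[Thm.~D]{Ne}.
\end{itemize}
By \eqref{eq:pg}, the first result settles type (b). It also settles type (c) when $\Gamma$ has multiplicity one in $J$, for then $\Gamma$ and $J-\Gamma$ are disjoint and lie over two points with $p_g=1$.

Otherwise $J=2\Gamma+V$ with $V$ vertical, and there is a single irrational singularity, with $p_g=2$. The cycle $J-\Gamma$ has nonpositive degree on every exceptional curve, and has square $-1$. So it is the fundamental cycle. It has arithmetic genus $1$, and the elliptic sequence is $J-\Gamma,\ \Gamma$. Hence the second result applies.
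\end{proof}

Brill--Noether general curves on rational and on elliptic ruled surfaces of this kind are studied in \cite{ABFS,FT}.

\section{Dimension counts on the Hilbert scheme}\label{sec:def}

\subsection{Parameters of the degenerate surfaces}

\begin{lemma}\label{lem:upper}
In the Hilbert scheme of $\PP^g$, the surfaces of type {\rm(b)} lie in a countable union of subvarieties of dimension at most $\dim\PGL_{g+1}+10$. For type {\rm(c)} the same holds with $\dim\PGL_{g+1}+7$.
\end{lemma}

\begin{proof}
In type (b), the class $E_{10}$ is effective and $C\cdot E_{10}=1$. So it is the sum of a line $\ell$ and of contracted curves, and $K\cdot\ell\leq-1$. The line cannot move, as $X$ is rational and $C$ is not. So $\ell$ is a $(-1)$-curve.

Contract it to obtain a surface $X'$ with $K_{X'}^2=0$. The image $C'$ of $C$ has normal bundle $\omega_C(p)$ for a point $p$, so $h^0(X',C')=g+1$. Thus $S$ is the image of $X'$ under the complete system $|C'|$. It is determined by a Hirzebruch surface $\FF_e$, a sequence of eight blow-ups, a divisor class, and a basis of sections up to a scalar. For fixed $e$ and class, these data depend on $16+\dim\PGL_{g+1}$ parameters. The group $\Aut\FF_e$ has dimension at least $6$ and acts on the data without changing $S$. The action is free, because the map to $S$ is birational. This gives the bound.

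In type (c), a relatively minimal model depends on at most two parameters, the two blow-ups on four, and the line bundle on one.
\end{proof}

\subsection{Deformations of local complete intersections}

\begin{proposition}\label{prop:lower}
\begin{itemize}
\item[(i)] Let $S\subset\PP^h$ be an extension of a canonical curve, and assume that $S$ is a local complete intersection. Then the Hilbert scheme has dimension at least $\dim\PGL_{h+1}+19$ at $S$.
\item[(ii)] Let $\wt S\subset\PP^{2g-1}$ be a $+$-extension that is a local complete intersection. Then the Hilbert scheme of $\iota$-invariant subschemes has dimension at least $2g^2+12$ at $\wt S$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\N$ be the normal bundle. The dimension is at least $h^0(\N)-h^1(\N)$. Since $\N^\vee\subset\O_S(-1)^{h+1}$, we have $h^2(\N)=h^0(\N^\vee)=0$. So the bound is $\chi(\N)$.

The virtual tangent bundle $\mathbb T=T_{\PP^h}|_S-\N$ has rank $2$ and trivial determinant. By Riemann--Roch for local complete intersections \cite[\S18.3]{Fu}, we have $c_2(\mathbb T)=12\chi(\O_S)=24$ and $\chi(\mathbb T)=2\chi(\O_S)-c_2(\mathbb T)=-20$. The Euler sequence gives $\chi(T_{\PP^h}|_S)=(h+1)^2-2$. Hence $\chi(\N)=(h+1)^2+18$.

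(ii) The tangent and obstruction spaces are now $H^0(\N)^+$ and $H^1(\N)^+$. So the bound is the invariant part $\chi^+(\N)$ of the Euler characteristic. By (i), $\chi^+(\N)+\chi^-(\N)=4g^2+18$. It suffices to prove that $\chi^+(\N)-\chi^-(\N)=6$.

The fixed locus of $\iota$ on $\PP^{2g-1}$ consists of linear spaces $\PP^+\simeq\PP^g$ and $\PP^-\simeq\PP^{g-2}$. The second lies in the hyperplane $t=0$, so it misses $\wt S$. The first meets $\wt S$ in a finite set. Let $\E$ be an equivariant vector bundle on $\wt S$. The Lefschetz formula for coherent sheaves on $\PP^{2g-1}$ \cite{BFQ} gives
\[
\chi^+(\E)-\chi^-(\E)=\sum_{p\in\wt S\cap\PP^+}\tau_p\,\tr(\iota\,|\,\E_p),
\]
where $\E_p$ is the fiber at $p$ and
\[
\tau_p=2^{1-g}\sum_i(-1)^i\tr\big(\iota\,|\,\mathrm{Tor}_i(\O_{\wt S},\O_{\PP^+})_p\big).
\]
Since the $2$-form is invariant, taking $\E=\O_{\wt S}$ yields $\sum\tau_p=2$.

Near $p$, choose $2g-3$ equations for $\wt S$, of which $\alpha$ are invariant and the others anti-invariant. The latter vanish on $\PP^+$. As $p$ is isolated in $\wt S\cap\PP^+$, we have $\alpha\geq g$. The Koszul resolution shows that $\tau_p$ is a multiple of the Euler characteristic of the Koszul complex of the $\alpha$ invariant equations on $\O_{\PP^+,p}$. This Euler characteristic vanishes if $\alpha>g=\dim\PP^+$. So whenever $\tau_p\neq0$ we have $\alpha=g$, and $\tr(\iota\,|\,\N_p)=g-(g-3)=3$. Hence $\chi^+(\N)-\chi^-(\N)=3\sum\tau_p=6$.
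\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The Nikulin locus}

\begin{proof}[Proof of Theorem \ref{thm:prym}]
At a general point of $\mathrm{Nik}_g$ the curve is Brill--Noether general \cite[Prop.~2.3]{KLV}. The $K3$ double cover of the Nikulin surface has a symplectic involution, so its projective model is a nontrivial $+$-extension of the double cover of the curve. By Lemma \ref{lem:lift} and semicontinuity, $\Phi^+$ is not surjective at any point of $\mathrm{Nik}_g$.

Conversely, assume that $\Phi^+_{C,\eta}$ is not surjective. Let $\wt S$ be a nontrivial $+$-extension of $\wt C$. By Lemma \ref{lem:lift}(ii) and Theorem \ref{thm:class}, the quotient $\wt S/\iota$ has at most double points. So every point of $\wt S$ has multiplicity at most $4$. A Gorenstein surface singularity of multiplicity at most $4$ has embedding dimension at most $4$, and Gorenstein rings of codimension at most two are complete intersections. Thus Proposition \ref{prop:lower}(ii) applies.

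Let $\wt S'$ be an invariant surface close to $\wt S$. Its section $\wt C'$ by $t=0$ is a smooth canonical curve on which $\iota$ acts freely. The induced action on $H^0(\omega_{\wt C'})$ is the natural one, since its invariant part has dimension $g$. The quotient $(C',\eta')$ is close to $(C,\eta)$, so $C'$ is Brill--Noether general. Moreover $\wt S'$ is not a cone, being a local complete intersection. Hence $S'=\wt S'/\iota\subset\PP^g$ is one of the surfaces of Theorem \ref{thm:class}.

We count the surfaces $\wt S'$ with a given quotient $S'\subset\PP^g$. The cover is \'etale over the smooth locus of $S'$, so there are finitely many choices for it. Its embedding is then fixed by a basis of the $(g-1)$-dimensional space of anti-invariant linear forms. By Lemma \ref{lem:upper}, the $\wt S'$ with quotient of type (b) or (c) lie in countably many subvarieties of dimension at most
\[
(g+1)^2-1+10+(g-1)^2=2g^2+11.
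\]
This is less than $2g^2+12$. So there are surfaces $\wt S'$, arbitrarily close to $\wt S$, such that the minimal resolution $Y$ of $S'$ is a $K3$ surface.

For such a surface, the induced double cover of $Y$ is branched on a reduced divisor $\Theta\sim2M$ made of exceptional curves. These curves form trees, and each meets $\Theta$ evenly. So the components of $\Theta$ are disjoint. Let $b$ be their number. The singularities of $\wt S'$ are rational double points, being covers of such points \'etale in codimension one. Hence $2=\chi(\O_{\wt S'})=4-b/4$, and $b=8$. Thus $Y$ is a Nikulin surface, and $\eta'=\O_{C'}(M)$.

It remains to check that the polarization is primitive and of standard type. If not, there is a divisor $D$ such that either $C'\sim jD$ with $j\geq2$, or $2D$ is $C'$ minus two or four components of $\Theta$ \cite[\S2.1]{KLV}. By Riemann--Roch on $Y$, the product $h^0(\O_{C'}(D))\,h^1(\O_{C'}(D))$ is at least
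\[
\Big(2+\frac{g-1}{j^2}\Big)\Big(2+\frac{(j-1)^2(g-1)}{j^2}\Big),\quad\text{respectively}\quad\Big(\frac{g+3}4\Big)^2.
\]
In the first case $j^2$ divides $g-1$. Both numbers exceed $g$, contradicting the Brill--Noether generality of $C'$. So $(C',\eta')$ is in the image of $\chi_g^s$, and $(C,\eta)\in\mathrm{Nik}_g$.
\end{proof}

\begin{remark}\label{rem:ex}
Let $\iota(x,y)=(-x,-y)$ on $Y=\PP^1\times\PP^1$. Let $\wt C$ be a general invariant curve of bidegree $(2n,2n)$ missing the four fixed points, with $n\geq4$. The quotients have genus $g=2n(n-1)+1$ and depend on $2n(n+1)-2>g+11$ moduli. So the general one is not in $\mathrm{Nik}_g$. On the other hand, let $J$ be the polar divisor of the invariant form $dx\wedge dy/xy$. The linear system spanned by $\wt C$ and $J+|K_Y+\wt C|$ maps $Y$ onto a nontrivial $+$-extension of $\wt C$. Hence $\Phi^+$ is not surjective.
\end{remark}

\subsection{The anti-invariant part}

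\begin{proof}[Proof of Theorem \ref{thm:cover}]
Suppose that $\Phi^-_{C,\eta}$ is not surjective. Let $\wt S$ be a nontrivial $\epsilon$-extension with $\epsilon=-$. The quotient $S=\wt S/\iota$ is as in \S\ref{ss:basic}, with $2K_S\sim0$ and $K_S|_C=\eta$. So $-2K_X$ is effective, and $X$ is rational, irrationally ruled, Enriques or bielliptic. Our assumption on $C$ excludes the bielliptic and the elliptic ruled cases.

If $X$ is ruled over a curve of genus at least $2$, that curve is $C$ by Lemma \ref{lem:q2}. The resolution of $\wt S$ is then ruled over a curve of genus at least $g$. Formula \eqref{eq:genus} for $\wt C$ gives $4g-4\geq2n^2(g-1)$. So $n=1$ and $\wt S$ is a cone, a contradiction.

If $X$ is rational, then $C$ has class \eqref{eq:duval}. We have $K=E_{10}-A$, with $A$ as in the proof of Proposition \ref{prop:lattice}. Both $E_{10}$ and $A$ are effective of degree $1$ on $C$. So $\eta=\O_C(p-p')$ for two points $p,p'$, and $C$ is hyperelliptic, a contradiction.

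If $X$ is an Enriques surface, identify $\mathrm{Num}\,X$ with $K^\perp\subset I_{1,10}$, where $K$ now denotes the canonical class of the lattice. Choose the sign so that the projection $L-3K$ of $L$ lies in the positive cone. The projections of the members of all standard bases then lie in the closure of that cone, so $C$ is positive on them. For $D=v+jK$ with $v\in K^\perp$ we have
\[
\chi(D)=1+\tfrac12(v^2-j^2+j)\leq1+\tfrac12v^2=\chi(X,v).
\]
By Lemma \ref{lem:bn}, Proposition \ref{prop:lattice} applies. So the isotropic class $f=E_{10}-K$ satisfies $C\cdot f=1$. Since $h^0(X,2f)\geq2$, this contradicts Lemma \ref{lem:bn}.

The remaining statements follow from Theorem \ref{thm:prym} and \cite{W1}.
\end{proof}

\subsection{Du Val curves}

\begin{proof}[Proof of Theorem \ref{thm:wahl}]
The Wahl map is not surjective for curves on $K3$ surfaces \cite{W1} and for Du Val curves \cite{ABFS}, hence neither for limits of the latter. Conversely, if $\Phi_C$ is not surjective, then $C$ has a nontrivial extension $S$. We go through the types of Theorem \ref{thm:class}. In type (a) there is nothing to prove.

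In type (b), take $C'\subset X'$ as in the proof of Lemma \ref{lem:upper}. Its normal bundle is nonspecial. So $C'$ deforms along with $X'$ to a curve on the blow-up of $\PP^2$ at nine general points. The class $E=C'+gK_{X'}$ satisfies $E^2=K_{X'}\cdot E=-1$. On the general blow-up it is therefore the class of a $(-1)$-curve, which we may take to be $E_9$. So the deformed curve has class $-gK+E_9$, and is a Du Val curve.

In type (c), let $p$ be an irrational singularity of $S$. It is an isolated hypersurface singularity that is not simple, so it deforms to one of the singularities $\wt E_6,\wt E_7,\wt E_8$ \cite{Sa}. By openness of versality, the corresponding strata have codimension $7$, $8$ and $9$ in the smooth miniversal base of $p$. Take a component of the closure of one of them passing through the origin, and pull it back to the germ of the Hilbert scheme at $S$. By Proposition \ref{prop:lower}(i), we obtain a germ of dimension at least $\dim\PGL_{g+1}+10$.

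Its members are nontrivial extensions of Brill--Noether general curves, and none is of type (a). By Lemma \ref{lem:upper}, no neighborhood of $S$ in this germ consists only of surfaces of type (c). Hence $S$ is a limit of surfaces of type (b), and $C$ is a limit of Du Val curves.
\end{proof}

\begin{thebibliography}{ABFS}

\bibitem[AB]{AB} E.~Arbarello, A.~Bruno, \emph{Rank two vector bundles on polarised Halphen surfaces and the Gauss--Wahl map for du Val curves}, arXiv:1609.09256.

\bibitem[ABFS]{ABFS} E.~Arbarello, A.~Bruno, G.~Farkas, G.~Sacc\`a, \emph{Explicit Brill--Noether--Petri general curves}, Comment. Math. Helv. \textbf{91} (2016), 477--491.

\bibitem[ABS]{ABS} E.~Arbarello, A.~Bruno, E.~Sernesi, \emph{On hyperplane sections of $K3$ surfaces}, Algebr. Geom. \textbf{4} (2017), arXiv:1507.05002.

\bibitem[BFQ]{BFQ} P.~Baum, W.~Fulton, G.~Quart, \emph{Lefschetz--Riemann--Roch and coherent sheaves on singular varieties}, Acta Math. \textbf{143} (1979).

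\bibitem[BM]{BM} A.~Beauville, J.-Y.~M\'erindol, \emph{Sections hyperplanes des surfaces $K3$}, Duke Math. J. \textbf{55} (1987).

\bibitem[CDS]{CDS} C.~Ciliberto, T.~Dedieu, E.~Sernesi, \emph{Wahl maps and extensions of canonical curves and $K3$ surfaces}, J. Reine Angew. Math. \textbf{761} (2020), arXiv:1802.04618.

\bibitem[Ep]{Ep} D.~Epema, \emph{Surfaces with canonical hyperplane sections}, CWI Tract \textbf{1}, Amsterdam, 1984.

\bibitem[FT]{FT} G.~Farkas, N.~Tarasca, \emph{Du Val curves and the pointed Brill--Noether theorem}, arXiv:1606.02725.

\bibitem[FV]{FV} G.~Farkas, A.~Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces}, Math. Ann. \textbf{354} (2012).

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[KLV]{KLV} A.~L.~Knutsen, M.~Lelli-Chiesa, A.~Verra, \emph{Half Nikulin surfaces and moduli of Prym curves}, arXiv preprint (2017).

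\bibitem[La]{La} H.~Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math. \textbf{99} (1977).

\bibitem[Ne]{Ne} A.~N\'emethi, \emph{``Weakly'' elliptic Gorenstein singularities of surfaces}, Invent. Math. \textbf{137} (1999), arXiv:math/9808119.

\bibitem[Rib]{Rib} \emph{Embedded multiple curves and the integrability of ribbons}, arXiv:2612.27055.

\bibitem[Sa]{Sa} K.~Saito, \emph{Einfach-elliptische Singularit\"aten}, Invent. Math. \textbf{23} (1974).

\bibitem[Vo]{Vo} C.~Voisin, \emph{Sur l'application de Wahl des courbes satisfaisant la condition de Brill--Noether--Petri}, Acta Math. \textbf{168} (1992).

\bibitem[W1]{W1} J.~Wahl, \emph{The Jacobian algebra of a graded Gorenstein singularity}, Duke Math. J. \textbf{55} (1987).

\bibitem[W2]{W2} J.~Wahl, \emph{On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. \textbf{6} (1997).

\end{thebibliography}

\end{document}
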